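\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,tcolorbox,hyperref}
\setlist{nosep,topsep=2pt,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vstar}{v^{\star}}
\newcommand{\gstar}{\gamma^{\star}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\Eng}{\mathrm{Eng}}
\newcommand{\Erl}{\mathrm{Erl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimally Robust Pseudo-Markets for Reusable Public Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to share $L$ identical reusable units without money, when agents have private random demands lasting up to $k$ rounds. Banerjee, Fikioris and Tardos gave a pseudo-market in which each agent can secure half of her \emph{ideal utility}, whatever the others do. Their factor is tight for one unit, in the limit of many agents and long demands.

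We obtain the optimal factor for every number of units, every maximum duration and every vector of fair shares. For one unit we give it in closed form and attain it with a simple posted-price mechanism, keeping the earlier $O(\sqrt T)$ loss over $T$ rounds. Its worst-case value over the shares is $\bigl(1+\frac{1}{k(e^{1/k}-1)}\bigr)^{-1}$. For several units we match a fully informed online coordinator up to a loss of $\widetilde O(\sqrt T)$. The worst-case factor over shares and durations is one minus the Erlang loss probability: it is $3/5$ for two units and $1-(1+o(1))\sqrt{2/(\pi L)}$ in general.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine how much a mechanism without money can promise to each user of a reusable public resource. A facility that runs a few electron microscopes for many laboratories shows what makes this difficult.
\begin{itemize}
\item \emph{Long bookings:} An experiment occupies an instrument for several rounds, and blocks the demands that arrive in the meantime.
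\item \emph{Private, perishable demands:} Only a laboratory knows what its sample is worth, and the sample will not keep.
\item \emph{Unpredictable competitors:} A promise to one laboratory should hold even if the others misreport or collude.
\end{itemize}

Banerjee, Fikioris and Tardos~\cite{BFT} introduced a model with these features. They compare each agent with her \emph{ideal utility}, the most she could earn per round if she were alone but used only her fair share $\alpha_i$ of the capacity. In their first-price auction with reserve $r$, agent $i$ can secure a $\min\{1/r,\,1-(1-\alpha_i)/r\}$ fraction of this benchmark. The best factor that this gives to all agents at once is $1/(2-\amin)\approx1/2$, where $\amin$ is the smallest share. To our knowledge, no better factor has been proved for multi-round demands.

This factor depends on neither the number of units $L$ nor the maximum duration $k$. The matching impossibility result of~\cite{BFT}, however, needs $L=1$ and $k\to\infty$. We ask what is possible in the remaining cases.

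\subsection{Overview of our results and techniques}

Let $\gstar(\alpha,L,k)$ be the largest fraction of ideal utility that a coordinator who sees all current demands can give to every agent, for all demand distributions. No mechanism can promise more. Our contributions are the following.
\begin{itemize}
\item For $L=1$ we find $\gstar$ in closed form for all $\alpha$ and $k$, and we attain it robustly with the same order of loss as~\cite{BFT} (Theorems~\ref{thm:single} and~\ref{thm:hard}). The factor always exceeds $1/(2-\amin)$. Its infimum over the shares is about $0.565$ for $k=2$ and $0.543$ for $k=3$. Each agent announces one number at the start. The item is then offered to the agents in order of their credit balances, at prices that prevent any balance from growing large.

\item For every $L$, we attain $\gstar$ robustly with loss $\widetilde O(\sqrt T)$ (Theorem~\ref{thm:multi}). The principal follows a plan that almost never fails under truthful reports, and charges each report the logarithm of the factor by which it raises the risk of failure.

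\item We show that $\gstar$ is at least the acceptance probability of an Engset loss system with $1/\amin$ sources. For equal shares this is tight up to a factor $k/(k-1)$ (Theorem~\ref{thm:value}). Hence the best robust factor that holds for all shares and durations is exactly
\[
\Erl_L=1-\frac{L^L/L!}{\sum_{\ell=0}^{L}L^\ell/\ell!}.
\]
For $L=1,2,3,10,100$ this is $1/2$, $3/5$, $17/26$, about $0.785$, and about $0.924$. The Engset and Erlang factors can also be attained in polynomial time, with loss $\widetilde O(T^{2/3})$ (Theorem~\ref{thm:fast}).
\end{itemize}

\subsection{Paper Outline}

Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:setting} and~\ref{sec:bench} give the model, the single-resource mechanism and the benchmarks. Sections~\ref{sec:single} and~\ref{sec:hard} prove the matching bounds for one resource. Section~\ref{sec:multi} treats several units, with the longer proofs in Appendix~\ref{sec:app}.

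\section{Related Literature}\label{sec:related}

Our work draws on two areas: robust allocation without money, and dynamic allocation with state.

Ideal utility was introduced by Gorokh, Banerjee and Iyer~\cite{GBI}, who proved a $1/2$ guarantee for single-round demands. For $L=k=1$ this was raised to $2-\sqrt2$~\cite{Rand} and then to $5/8$~\cite{Subsidy}, and Cs\'oka's results~\cite{Cs25,Cs26} imply the optimal $1-1/e$. Lin et al.~\cite{Bor26} brought Border's inequalities~\cite{Border} to that problem, and we use these inequalities too. For multi-round demands, dynamic max-min fairness matches the factor of~\cite{BFT}; see~\cite{DMMF}.

The principle that a planner's utilities can be turned into individual guarantees is due to Cs\'oka, Liu, Rodivilov and Teytelboym~\cite{GUM}. Cs\'oka~\cite{Cs25} removed the known prior by letting agents declare their distributions, as we do. The money-free versions of these mechanisms keep an account for each pair of agents, and their loss depends on how much one report can affect another agent's future. Lin et al.~\cite{SPEC} use this approach to get the optimal robust factor for unit-length jobs that wait in queues. They control the effect of a report through mixing, and estimate it by simulation. Theorem~\ref{thm:multi} is an instance of the same principle, whose new feature is a $\widetilde O(\sqrt T)$ loss without any mixing bound. Its prices come from Hanson's logarithmic market scoring rule~\cite{Hanson}, and are related to the likelihood-ratio tests of Alon et al.~\cite{Deviator}. Our single-resource analysis uses Blackwell's potential argument~\cite{Blackwell}.

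Product-form distributions for loss systems are classical~\cite{Kelly}. Aminian, Niazadeh and Nuti~\cite{ANN} use maximum-entropy product forms for stationary contention resolution. They obtain the Erlang constant for uniform matroids, and apply their schemes to reusable resources without strategic agents. The coordinator in Theorem~\ref{thm:value} follows their template. We add the share-dependent Engset bound, and an upper bound against all coordinators in the present model.

\section{Reusable Resources and Pseudo-Markets -- Basic Setting}\label{sec:setting}

\subsection{Sharing Reusable Units}

We use the model of~\cite{BFT}. A principal shares $L$ identical units among $n\ge2$ agents over $T\ge3$ rounds. The fair shares $\alpha_i>0$ sum to $1$. In each round, agent $i$ privately draws a type $\theta=(V,K)\sim\F_i$ with $V\ge0$ and $K\in\{1,\dots,k\}$, independently across agents and rounds. She gains $VK$ if a unit is reserved for her at once for $K$ rounds. Otherwise the demand disappears. Reservations cannot be interrupted and must end by round $T$, and an agent holds at most one at a time. We write $U_i$ for her total utility.

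The principal knows $T$, $k$ and the shares, but not the distributions. Our guarantees for agent $i$ hold against all joint strategies of the others. They may know $\F_i$ and the whole past, but not her current or future types and coin flips.

We assume that each $\F_i$ has finite support and $\E[V]>0$. Our utility bounds do not depend on the support, so an agent with any bounded distribution can round her values down at arbitrarily small cost. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$.

\subsection{A Posted-Price Mechanism for a Single Resource}

For $L=1$, our target is the factor $\Gamma=\Gamma(\alpha,k)$ defined by
\begin{equation}\label{eq:Gamma}
\frac1\Gamma=1-\frac1k+\max_{\emptyset\ne S\subseteq[n]}\frac{\alpha(S)/k}{1-\prod_{i\in S}(1-p_i)},
\qquad p_i=\frac{\alpha_i}{\alpha_i+k(1-\alpha_i)}.
\end{equation}
Each agent has two accounts. A budget $B_i$ pays for extending reservations beyond their first round. A balance $D_i$, which may be negative, determines her priority.

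\begin{tcolorbox}[colback=white]
\textbf{Mechanism 1: Sequential Offers with Two-Part Prices}

Each agent announces a mean request length $\kappa_i\in[1,k]$. Set
\[
\lambda_i=\frac{\alpha_i}{\kappa_i},\qquad q_i=\frac{\lambda_i}{1-\alpha_i+\lambda_i},\qquad A=1-\Gamma+\Gamma\sum_j\lambda_j,\qquad \pi_i=\frac{\Gamma\lambda_i}{A}.
\]
Start with $D_i=0$ and $B_i=\Gamma(\alpha_i-\lambda_i)T+2\alpha_i\sqrt T$. In each round in which the item is free:
\begin{enumerate}
\item Let $w_i=\max\{D_i,0\}$, and renumber the agents so that $w_1\ge\dots\ge w_n$.
\item Let $M_{n+1}=0$, $M_i=q_iw_i+(1-q_i)M_{i+1}$ and $\sigma_i=M_{i+1}/w_i$, where $0/0=0$.
\item Add the income $\pi_i$ to each $D_i$.
\item Offer the item to agents $1,2,\dots$ until one accepts. Every agent who receives the offer pays $(1-\sigma_i)q_i$ from $D_i$. The agent who accepts pays a further $\sigma_i$.
\item That agent chooses a duration $K\le\min\{k,B_i+1\}$ and pays $K-1$ from $B_i$.
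\end{enumerate}
\end{tcolorbox}

The budgets keep the item free in roughly an $A$ fraction of the rounds or more. The mechanism tries to let agent $i$ win a $\pi_i$ fraction of these.

\section{Benchmarks: Ideal Utility and the Optimal Factor}\label{sec:bench}

Consider an agent alone with one unit. A \emph{request policy} decides from her current type, possibly at random, whether to reserve the unit when it is free. We also allow one-round \emph{filler} requests, whose value we count as zero. Suppose that the policy requests with probability $q$ and that its requests have mean length $\kappa$. By the renewal-reward theorem, it makes
\begin{equation}\label{eq:rate}
\lambda=\frac{q}{1+q(\kappa-1)}
\end{equation}
requests per round in the long run. Its \emph{utilization} is $\kappa\lambda$, and its \emph{utility rate} is $\lambda$ times the mean total value of a request.

\begin{definition}[Ideal utility~\cite{BFT}]
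Let $\beta_i=\min\{1,\alpha_iL\}$. The ideal utility $\vstar_i$ is the largest utility rate of a request policy with utilization at most $\beta_i$. We put $c_i=\vstar_i/\beta_i$.
\end{definition}

Let type $\theta=(v_\theta,k_\theta)$ have probability $\F_i(\theta)$. By~\cite[Lemma~4.1]{BFT}, the long-run request rates $f_\theta$ of policies without fillers and with utilization at most $\beta_i$ are the solutions of
\begin{equation}\label{eq:LP}
\sum_\theta k_\theta f_\theta\le\beta_i,\qquad 0\le f_\theta\le\F_i(\theta)\Bigl(1-\sum_{\theta'}(k_{\theta'}-1)f_{\theta'}\Bigr),
\end{equation}
and $\vstar_i$ is the maximum of $\sum_\theta v_\theta k_\theta f_\theta$ over these solutions. Scaling $f$ down preserves the constraints.

\begin{definition}[Optimal factor]
A \emph{coordinator} is a randomized allocation policy that knows $\F=(\F_1,\dots,\F_n)$ and all past and current types. Put
\[
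\gamma(\F)=\limsup_{T\to\infty}\ \sup_{\text{coordinators}}\ \min_i\frac{\E[U_i]}{\vstar_iT},
\qquad \gstar(\alpha,L,k)=\inf_{\F}\gamma(\F).
\]
\end{definition}

A coordinator can simulate any mechanism together with the agents' strategies. So no mechanism guarantees all agents a factor above $\gstar$ for all distributions, even with $o(T)$ loss.

\begin{lemma}\label{lem:ideal}
(a) For every $y\in(0,\beta_i]$, agent $i$ has a request policy with utilization exactly $y$ and utility rate $yc_i$.

(b) Under any coordinator, her expected utility from the reservations that start in $\tau$ given consecutive rounds is at most $(\tau+k-1)c_i$. In particular, $\E[VK]\le kc_i$.
\end{lemma}

\begin{proof}
(a) Scale an optimal $f$ by $y/\beta_i$, and add fillers in rounds where the policy would not request. Fillers do not change the rates of the other requests. As their probability grows, the utilization rises continuously from at most $y$ to $1$.

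(b) Let $m_\theta$ be the expected number of these reservations of type $\theta$. The reservations are disjoint and lie in a window of $H=\tau+k-1$ rounds, so $\sum_\theta k_\theta m_\theta\le H$. None of them can start while another is running, and the current type is independent of the past. Hence $m_\theta\le\F_i(\theta)(H-\sum_{\theta'}(k_{\theta'}-1)m_{\theta'})$. Thus $f=\beta_im/H$ satisfies~\eqref{eq:LP}, which gives the bound. The last claim is the case $\tau=1$.
\end{proof}

\section{Allocating a Single Reusable Resource: Optimal Robustness}\label{sec:single}

Let $L=1$, so that $\beta_i=\alpha_i$. An agent can secure her guarantee without looking at the prices.

\begin{tcolorbox}[colback=white]
\textbf{Robust Acceptance Policy}
\begin{itemize}
\item Take the request policy of Lemma~\ref{lem:ideal}(a) with $y=\alpha_i$, and announce its mean length $\kappa_i$.
\item Accept an offer exactly when this policy makes a request.
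\item If $B_i\ge k$ and at least $k$ rounds remain, choose the requested duration. We call such an acceptance \emph{regular}. Otherwise choose one round.
\end{itemize}
\end{tcolorbox}

By~\eqref{eq:rate}, this agent accepts each offer with probability $q_i$, and her requests have mean value $\kappa_i\vstar_i/\alpha_i$. We first show that the incomes satisfy Border's inequalities, whatever the agents announce.

\begin{lemma}\label{lem:border}
For all announcements and all $S\subseteq[n]$, we have $\pi(S)\le1-\prod_{i\in S}(1-q_i)$.
\end{lemma}

\begin{proof}
For nonempty $S$ let
\[
P_S=\prod_{i\in S}\frac1{1-q_i}=\prod_{i\in S}\Bigl(1+\frac{\lambda_i}{1-\alpha_i}\Bigr),
\qquad G_S(\lambda)=\frac{\lambda(S)}{P_S-1}-\lambda([n]\setminus S).
\]
The claim rearranges to $1+G_S(\lambda)\le1/\Gamma$, while~\eqref{eq:Gamma} says that $1/\Gamma=1+\max_SG_S(\alpha/k)$. Since $\lambda\ge\alpha/k$, it suffices to show that lowering one coordinate $\lambda_i$ cannot decrease $\max_SG_S$.

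Fix $S$. If $i\notin S$ then $G_S$ increases, and $G_{\{i\}}=1-\alpha_i-\lambda([n]\setminus\{i\})$ does not change. In the remaining case put $a=\lambda(S\setminus\{i\})$ and $P=P_{S\setminus\{i\}}>1$. Then
\[
\frac{\lambda(S)}{P_S-1}=\frac{a+\lambda_i}{(P-1)+P\lambda_i/(1-\alpha_i)}
\]
is a weighted average of $a/(P-1)$ and $(1-\alpha_i)/P$, and lowering $\lambda_i$ shifts weight to the first number. If the first number is at least the second, $G_S$ does not decrease. Otherwise $a<(1-\alpha_i)(P-1)/P$, so the average is at most $(1-\alpha_i)/P<1-\alpha_i-a$. Then $G_S<G_{\{i\}}$, and $S$ was not a maximizer.
\end{proof}

The prices are chosen so that the total payment, weighted by $w$, does not depend on what the agents do. This keeps every balance small.

\begin{lemma}\label{lem:balance}
Under any behavior of the agents, $D_i\le\sqrt{3T}$ for all $i$ at all times.
\end{lemma}

\begin{proof}
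Fix a free round, and let $b_i$ be the payment from $D_i$. For independent $\xi_j\sim\mathrm{Bernoulli}(q_j)$ we have $M_i=\E[\max_{j\ge i}w_j\xi_j]$, so $\sigma_i\in[0,1]$. Also
\[
w_i(1-\sigma_i)q_i=M_i-M_{i+1},\qquad w_i\sigma_i=M_{i+1}.
\]
The weighted payments therefore telescope to $\ip wb=M_1$, whoever accepts, and also if nobody does. By Lemma~\ref{lem:border},
\[
\ip w\pi=\int_0^\infty\pi(\{i:w_i>x\})\,dx\le\int_0^\infty\Bigl(1-\prod_{i:w_i>x}(1-q_i)\Bigr)dx=M_1.
\]
The accepting agent pays at most $1$, and any other agent pays at most $q_i\le\alpha_i$. Since $\pi([n])\le1$, we get $\|\pi-b\|_2^2\le\|\pi\|_2^2+\|b\|_2^2\le3$. The new weights $w'$ thus satisfy $\|w'\|_2^2\le\|w+\pi-b\|_2^2\le\|w\|_2^2+3$. Summing over the rounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:single}
In Mechanism~1, an agent $i$ who follows the Robust Acceptance Policy obtains, however the other agents behave,
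\[
\E[U_i]\ge\vstar_iT\Bigl(\Gamma(\alpha,k)-\frac{8k}{\alpha_i\sqrt T}\Bigr).
\]
\end{theorem}

\begin{remark}
We have $1/(2-\amin)<\Gamma<1$. The upper bound follows from $G_{[n]}>0$. For the lower bound, $P_S-1\ge\lambda(S)/(1-\amin)$, strictly so if $|S|\ge2$, and hence every $G_S$ is below $1-\amin$.

Next, $1/(1-p_i)\ge1/(1-\alpha_i/k)\ge e^{\alpha_i/k}$, and $x/(1-e^{-x})$ is increasing. So~\eqref{eq:Gamma} gives
\[
\Gamma(\alpha,k)\ge\Bigl(1+\frac1{k(e^{1/k}-1)}\Bigr)^{-1}=\frac12+\frac1{8k}+O(k^{-2}).
\]
Taking $S=[n]$ shows that equal shares approach this bound as $n\to\infty$. At $k=1$ it is $1-1/e$.
\end{remark}

The idea of the proof is that an agent collects income in many rounds and, by Lemma~\ref{lem:balance}, spends almost all of it. Each offer costs her $q_i$ in expectation, which is also her probability of accepting it. Her spending therefore counts her wins.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
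Call the agent Alice and drop her index. We may assume $s:=\alpha\sqrt T\ge k$, since otherwise the bound is negative. Let $m=\lfloor\Gamma\lambda T\rfloor$, and let $J$ be her number of acceptances.

Every round in which the item is not free has cost some agent one unit of budget. The budgets sum to $(1-A)T+2\sqrt T$, so at least $AT-2\sqrt T$ rounds are free. By Lemma~\ref{lem:balance}, Alice's total payment $Q$ from her balance satisfies
\[
Q\ge\pi(AT-2\sqrt T)-\sqrt{3T}\ge m-4\sqrt T.
\]
Each offer to her changes $J-Q$ by $(1-\sigma)(\mathbf 1[\text{she accepts}]-q)$. These are martingale differences bounded by $1$. Hence $\E|J-Q|\le\sqrt T$, and so $\E[(m-J)^+]\le5\sqrt T$.

Offers do not depend on Alice's current type. We may therefore draw her accepted requests in advance as an i.i.d.\ sequence, with lengths $K_1,K_2,\dots$, and reveal one at each acceptance. Let $\mu=\kappa-1$ and $S_j=\sum_{l\le j}(K_l-1)$. Then $S_j$ has mean $j\mu$ and variance at most $jk\mu$. Her initial budget $B$ satisfies $B-k\ge m\mu+s$. By Chebyshev's inequality,
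\[
\sum_{j=0}^{m-1}\Pr[S_j>B-k]\le\sum_{d\ge1}\frac{mk\mu}{(s+d\mu)^2}\le\frac{mk}{s}\le\frac{k\sqrt T}{\kappa}.
\]
For $0\le j<m$, acceptance $j+1$ occurs and is regular unless $J\le j$, or $S_j>B-k$, or it falls in the last $k-1$ rounds. So the expected number of regular acceptances is at least $m-5\sqrt T-k\sqrt T/\kappa-k$. Whether an acceptance occurs and is regular is settled before its request is revealed. Therefore
\[
\E[U]\ge\frac{\kappa\vstar}{\alpha}\Bigl(\Gamma\lambda T-1-5\sqrt T-\frac{k\sqrt T}\kappa-k\Bigr)\ge\Gamma\vstar T-\frac{8k\sqrt T\,\vstar}{\alpha},
\]
where we used $\kappa\lambda=\alpha$ and $\kappa\le k\le\sqrt T$.
\end{proof}

\section{A Matching Impossibility Result for a Single Resource}\label{sec:hard}

We now show that $\Gamma$ cannot be improved for any shares or any $k$. The instance extends the symmetric example of~\cite{BFT} to unequal shares.

\begin{theorem}\label{thm:hard}
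Let $L=1$. For all $\alpha$ and $k$ there are distributions such that, for every $T$ and every coordinator, some agent has $\E[U_i]\le\Gamma\vstar_iT$. Hence $\gstar(\alpha,1,k)=\Gamma(\alpha,k)$.
\end{theorem}

\begin{proof}
Give agent $i$ the type $(1,k)$ with probability $p_i$, and $(0,1)$ otherwise. Requesting every valuable demand has utilization $\alpha_i$ by~\eqref{eq:rate}, so $\vstar_i=\alpha_i$. Let $m_i$ be the expected number of her valuable demands that are served. Such a demand can be served only in a round in which no earlier one is still running. The expected number of these rounds is $T-(k-1)m([n])$. Since types are independent of the past, every set $S$ satisfies
\[
m(S)\le\Bigl(1-\prod_{i\in S}(1-p_i)\Bigr)\bigl(T-(k-1)m([n])\bigr).
\]
If $km_i\ge\gamma\alpha_iT$ for all $i$, then $\gamma\alpha(S)/k\le(1-\prod_{i\in S}(1-p_i))(1-\gamma(1-1/k))$ for all $S$. This says that $\gamma\le\Gamma$. The inequality $\gstar\ge\Gamma$ follows from Theorem~\ref{thm:single}.
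\end{proof}

\section{Generalized Reusable Resource Allocation}\label{sec:multi}

With several units, the system does not restart whenever a unit is free. One request can affect which agents are blocked long after it ends. We handle this by pricing each report through its effect on a plan for the whole horizon.

\subsection{Mechanism and Plans}

The \emph{state} records the remaining length of each agent's reservation. We view a coordinator as choosing, before each round, a \emph{rule} $a$ that maps each type profile to a set of winners feasible in the current state. The \emph{score} of agent $i$ in a round with profile $\theta$ is
\[
\frac1{c_i}\,\E_{(V,K)\sim\F_i}\bigl[VK\cdot\mathbf 1[i\in a((V,K),\theta_{-i})]\bigr].
\]
It lies in $[0,k]$ by Lemma~\ref{lem:ideal}(b). Her total score $X_i$ has expectation $\E[U_i]/c_i$ when types follow $\F$. From now on, a coordinator for $\tau$ rounds may make reservations that run past round $\tau$.

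Let $T'=T-(n+1)k$. A \emph{plan} with targets $x_i\le T$ consists of a deterministic coordinator for $T'$ rounds and a positive function $Z$ of the $nT'$ types, such that
\begin{equation}\label{eq:plan}
\E_\F[Z]\le T^{-n-1},\qquad Z\ge1\ \text{ whenever $X_i<x_i$ for some $i$.}
\end{equation}
The mechanism builds a \emph{record} of types, one entry at a time. For a partial record $\rho$, let $Z(\rho)$ be the mean of $Z$ when the missing entries are drawn from $\F$. The \emph{price} of adding the entry $\theta$ is $\ln(Z(\rho,\theta)/Z(\rho))$. Since $Z(\rho)$ is an average of the values $Z(\rho,\theta)$, some entry always has price at most $0$.

\begin{tcolorbox}[colback=white]
\textbf{Mechanism 2: Logarithmic Pricing of a Plan}

Each agent declares a distribution as in Section~\ref{sec:setting} and receives $\ln T$ credits. The principal picks a plan for the declared profile $\F$. In each of the plan's $T'$ rounds:
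\begin{enumerate}
\item Compute the rule $a$ from the record. For each agent expelled earlier, in turn, record a type of price at most $0$ and treat it as her report.
\item Collect from the other agents sealed reports in their declared supports. Allocate by applying $a$ to the reports.
\item Price these agents' reports in turn. If the agent can pay, charge her and record her report; a negative price is paid to her. Otherwise expel her and record a type of price at most $0$.
\item If anyone was expelled in this round, pause for $k$ rounds without allocating.
\end{enumerate}
\end{tcolorbox}

The reports differ from the record only in rounds with an expulsion, and the pause then frees all units. So the actual state never exceeds the recorded state, and the allocations are feasible. There are at most $n$ pauses, so every reservation ends by round $T$.

\subsection{Guarantees for multiple resources}

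Call an agent \emph{truthful} if she declares her true distribution and reports her true types.

\begin{lemma}\label{lem:price}
In Mechanism~2, a truthful agent $i$ obtains $\E[U_i]\ge c_i(x_i-nk-1)$, however the other agents behave.
\end{lemma}

\begin{proof}
The prices of all recorded entries sum to $\ln(Z/\E_\F[Z])$, where $Z$ is evaluated at the final record. Each agent pays at most $\ln T$ in total, and unpaid entries have price at most $0$. Thus $Z\le T^n\cdot T^{-n-1}<1$. By~\eqref{eq:plan}, the final record always has $X_i\ge x_i$.

Call the truthful agent Alice. The entries that precede hers do not depend on her current type, so the exponential of her price has conditional mean $1$. The exponential of the sum of her prices, up to and including one that expels her, is therefore a nonnegative martingale starting at $1$. She is expelled only if it exceeds $T$. By the maximal inequality, this has probability at most $1/T$.

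Consider a round in which Alice reports. Given the past and the other reports, her expected utility is $c_i$ times her score at the reported profile. This is also her recorded score, except in the at most $n$ rounds with an expulsion. If she is never expelled, these scores sum to at least $x_i-nk$. They are always nonnegative, so $\E[U_i]\ge c_i(1-1/T)(x_i-nk)\ge c_i(x_i-nk-1)$.
\end{proof}

It remains to find a plan with high targets. We do so in Appendix~\ref{app:plan}, and obtain the main result of this section.

\begin{theorem}\label{thm:multi}
For all $\alpha$, $L$ and $k$, the plans in Mechanism~2 can be chosen so that a truthful agent $i$ obtains, however the other agents behave,
\[
\E[U_i]\ge\vstar_iT\Bigl(\gstar(\alpha,L,k)-\frac1{\beta_i}\,O\Bigl(\frac{n^2k\ln^{3/2}T}{\sqrt T}\Bigr)\Bigr).
\]
The implied constant is absolute.
\end{theorem}

We next evaluate $\gstar$. If $n\le L$, each agent can have her own unit and $\gstar\ge1$. For real $N>L$, define a distribution on $\{0,\dots,L\}$ and the \emph{Engset factor} by
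\begin{equation}\label{eq:engset}
b_\ell\propto\binom N\ell\zeta^\ell,\quad \zeta=\frac L{N-L},
\qquad \Eng_L(N)=\frac1L\sum_\ell\ell\,b_\ell=1-\Bigl(1-\frac LN\Bigr)b_L.
\end{equation}
The last equality follows by summing $(\ell+1)b_{\ell+1}=\zeta(N-\ell)b_\ell$ over $\ell<L$. As $N\to\infty$, we have $\binom N\ell\zeta^\ell\to L^\ell/\ell!$ and so $\Eng_L(N)\to\Erl_L$.

\begin{theorem}\label{thm:value}
Let $n>L$.
\begin{enumerate}[label=(\alph*)]
\item For all $\alpha$ and $k$ and every real $N\ge1/\amin$, we have $\gstar(\alpha,L,k)\ge\Eng_L(N)$.
\item For equal shares and $k\ge2$, we have $\gstar(\alpha,L,k)\le\frac k{k-1}\Eng_L(n)$.
\end{enumerate}
Consequently, $\inf_{n,\alpha,k}\gstar(\alpha,L,k)=\Erl_L$.
\end{theorem}

\begin{remark}
For $L\ge2$, part (a) is strictly better than the factor $1/(2-\amin)$ of~\cite{BFT}. Take $N=1/\amin$ and $M=N-L$. Then $b_{L-1}/b_L=M/(M+1)$, so $1-\Eng_L(N)\le\frac{M(M+1)}{N(2M+1)}$. This bound increases strictly with $M$, and at $M=N-1$ it equals $1-1/(2-\amin)$. Also, Stirling's formula and the central limit theorem give $1-\Erl_L\sim\sqrt{2/(\pi L)}$.
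\end{remark}

The coordinator in part (a) is specified by $n$ weights. They solve a convex program that depends only on $\alpha$, $L$ and $N$; for equal shares and $N=n$ they all equal $L/(n-L)$. This coordinator gives an efficient mechanism.

\begin{theorem}\label{thm:fast}
Let $n>L$ and $N\ge1/\amin$. Given the weights, a randomized version of Mechanism~2 uses a number of real-arithmetic operations polynomial in $n$, $k$, $T$ and the declared support sizes. In it, a truthful agent $i$ obtains, however the other agents behave,
\[
\E[U_i]\ge\vstar_iT\Bigl(\Eng_L(N)-\frac1{\beta_i}\,O\Bigl(k\Bigl(\frac{n\ln T}{T}\Bigr)^{1/3}\Bigr)\Bigr).
\]
\end{theorem}

Two questions remain open. For $L\ge2$ and finite $k$ we attain $\gstar$, but we have no general closed form for it. We also do not know whether the guarantee of Theorem~\ref{thm:multi} can be attained in polynomial time.

\appendix
\section{Missing proofs from Section~\ref{sec:multi}}\label{sec:app}

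\subsection{Proof of Theorem~\ref{thm:multi}}\label{app:plan}

Fix the declared profile $\F$, and let $g_i=\gamma(\F)\beta_i$. Then $\gstar\beta_i\le g_i\le1$, the second inequality by Lemma~\ref{lem:ideal}(b). We may assume $T\ge n^4k^2$, since otherwise the theorem is vacuous.

\begin{lemma}\label{lem:conc}
There are $\delta=O(n^2k\sqrt T\ln^{3/2}T)$ and a coordinator for $T'$ rounds such that, with probability at least $1-T^{-n-2}$, every agent has $X_i\ge g_iT'-\delta$.
\end{lemma}

Given the lemma, fix the coordinator's coins without increasing its failure probability. Let $Z$ be the indicator of failure plus $T^{-n-2}$. This is a plan with targets $g_iT'-\delta$, and Lemma~\ref{lem:price} gives the theorem.

To prove the lemma, we follow a coordinator that meets the remaining targets in expectation, and replace it when they are about to become infeasible. A convexity argument shows that few replacements are needed.

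\begin{proof}[Proof of Lemma~\ref{lem:conc}]
\emph{Step 1: a measure of infeasibility.}
Let $w$ range over the probability vectors on $[n]$. Let $W_\tau(s,w)$ be the maximum of $\E\ip wX$ over coordinators for $\tau$ rounds that start in state $s$, and let $0$ denote the empty state. Then
\begin{equation}\label{eq:span}
W_\tau(0,w)-2k\le W_\tau(s,w)\le W_\tau(0,w).
\end{equation}
For the second inequality, a coordinator starting at $0$ can imitate one starting at $s$. For the first, simulate an optimal coordinator from $0$, but withhold its allocations in the first $k-1$ rounds. By Lemma~\ref{lem:ideal}(b), this loses at most $2k$.

By~\eqref{eq:span}, $W_\tau(0,w)$ is subadditive in $\tau$. So $W_\tau(0,w)/\tau$ converges to its infimum, which we call $h(w)$. By Lemma~\ref{lem:ideal}(b), $W_\tau(0,\cdot)$ is a maximum of linear functions with coefficients in $[0,\tau+k]$. Hence $0\le h\le1$, and $h$ is $1$-Lipschitz in the $\ell_1$ norm. Repeating an optimal coordinator with pauses of $k$ rounds shows that $W_\tau(0,w)\le(\tau+k)h(w)$. Thus
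\begin{equation}\label{eq:h}
\tau h(w)\le W_\tau(0,w)\le\tau h(w)+k.
\end{equation}
For $(x,R)\in\mathbb R^n\times\mathbb R$, define
\[
\Phi(x,R)=\max_w\bigl(\ip wx-Rh(w)\bigr).
\]
This function is subadditive, positively homogeneous and nondecreasing in $x$. The definition of $\gamma(\F)$ gives $h(w)\ge\ip wg$, so $\Phi(gT',T')\le0$.

\smallskip\emph{Step 2: realized scores are nearly feasible.}
Let $\Delta=6k\sqrt{T\ln T}$. Run any coordinator for $\tau\le T/(4n)$ rounds. Let $X[t]$ be the score vector after $t$ rounds, and put $Y_t=(X[t],t)$. We claim that the event
\[
\mathcal G=\{\Phi(Y_\tau-Y_t)\le\Delta\ \text{ for all }0\le t\le\tau\}
\]
has probability at least $1-1/T$.

Fix $t$ and $w$, and let $s_j$ be the state after $j$ rounds. By Bellman's equation, $\ip w{X[j]-X[t]}+W_{\tau-j}(s_j,w)$ is a supermartingale for $t\le j\le\tau$. By~\eqref{eq:span}, each increment lies in an interval of length $3k$ determined by the past. The Azuma--Hoeffding inequality, with~\eqref{eq:span} and~\eqref{eq:h}, gives
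\[
\Pr\bigl[\ip w{X[\tau]-X[t]}>(\tau-t)h(w)+k+3k\sqrt{T\ln T}\bigr]\le T^{-8n}.
\]
Take a union bound over $t$ and over the at most $T^{3n}$ vectors $w$ whose coordinates are multiples of $T^{-2}$. Every $w$ is within $\ell_1$ distance $n/T^2\le1/T$ of one of these, and rounding to it costs at most $k+1$. This proves the claim.

\smallskip\emph{Step 3: the coordinator.}
Let $x$ be $gT'$ minus the scores collected so far, and let $R$ be the number of rounds left. While $R\ge4(n+1)k$, make an \emph{attempt} from the empty state. At its start, put
\[
\varphi=\Phi(x,R),\qquad\tau=\Bigl\lfloor\frac R{4(n+1)}\Bigr\rfloor,\qquad\varepsilon=\frac\tau R\in\Bigl[\frac1{12n},\frac1{4(n+1)}\Bigr].
\]
For every $w$ we have $\varepsilon\ip w{x-\varphi\mathbf 1}\le\tau h(w)\le W_\tau(0,w)$. By the minimax theorem, some randomized coordinator for $\tau$ rounds has
\begin{equation}\label{eq:mean}
\E\bigl[X[\tau]\bigr]\ge\varepsilon(x-\varphi\mathbf 1).
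\end{equation}
Run it, but abort at the first $t$ with $\Phi((x,R)-Y_t)>\varphi+25n\Delta$. Whether or not it aborts, then wait $k$ rounds and update $x$ and $R$.

Scores are nonnegative and $h\le1$, so one round raises $\Phi$ by at most $1$. Hence every attempt raises $\Phi(x,R)$ by at most $25n\Delta+k+1$.

\smallskip\emph{Step 4: an attempt completes with probability at least $1/2$.}
Imagine running it for all $\tau$ rounds. Let $\mathcal B$ be the event that $\mathcal G$ holds and
\[
\Phi((x,R)-Y_\tau)>\varphi+12n(\Delta+k).
\]
Suppose that $\Pr[\mathcal B]\ge1/4$. By Carath\'eodory's theorem, $\E[Y_\tau\mid\mathcal B]$ is a convex combination of $n+1$ values that $Y_\tau$ takes on $\mathcal B$. One of them, $y_0$, has weight at least $1/(n+1)$. Since $\varepsilon\le\Pr[\mathcal B]/(n+1)$, we can write
\[
\E[Y_\tau]=\varepsilon y_0+\sum_j\mu_jy_j,\qquad\mu_j\ge0,\quad\sum_j\mu_j\le1.
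\]
Here the $y_j$ are values of $Y_\tau$, and those coming from outside $\mathcal G$ have total weight at most $1/T$. Values from $\mathcal G$ have $\Phi(y_j)\le\Delta$, and all values have $\Phi(y_j)\le kT$. By~\eqref{eq:mean},
\[
\Phi((x,R)-y_0)\le\varphi+\Phi\Bigl(\frac{\E[Y_\tau]}\varepsilon-y_0\Bigr)\le\varphi+\frac1\varepsilon\sum_j\mu_j\Phi(y_j)\le\varphi+12n(\Delta+k).
\]
This contradicts the choice of $y_0$. Therefore $\mathcal G\setminus\mathcal B$ has probability at least $3/4-1/T\ge1/2$. On that event, every $t$ satisfies
\[
\Phi((x,R)-Y_t)\le\Phi((x,R)-Y_\tau)+\Phi(Y_\tau-Y_t)\le\varphi+25n\Delta,
\]
so the attempt does not abort.

\smallskip\emph{Step 5: counting attempts.}
A completed attempt multiplies $R$ by at most $1-1/(12n)$, so at most $12n\ln T$ attempts complete. Step~4 holds conditionally on any past. By the Azuma--Hoeffding inequality, the probability of making more than $m=\lceil100n\ln T\rceil$ attempts is at most $e^{-2(0.38)^2m}\le T^{-n-2}$. Otherwise, at the end,
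\[
x_i\le\Phi(x,R)+R\le m(25n\Delta+k+1)+4(n+1)k=O(n^2k\sqrt T\ln^{3/2}T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:value}}\label{app:value}

Both parts use the following \emph{scanning coordinator}. Give each agent a request policy with utilization $y_i\in(0,1)$, and a clock in $\{0,\dots,k\}$. In each round the agents take turns in a fixed order.
\begin{itemize}
\item If $L$ other clocks are positive at $i$'s turn, she is \emph{blocked} and her clock stays at $0$.
\item Otherwise, if her clock is at least $2$, it drops by $1$.
\item Otherwise, her policy is applied to her current type. Her clock is set to the requested length, or to $0$ if there is no request. A request that is not a filler is served.
\end{itemize}
At most $L$ clocks are ever positive. At the end of a round, everyone who uses a unit in that round has a positive clock. So the allocation is feasible.

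\begin{lemma}\label{lem:scan}
The clocks have a distribution that is invariant under every turn, in which the set $S$ of positive clocks has probability proportional to $\prod_{i\in S}z_i$ for $|S|\le L$, where $z_i=y_i/(1-y_i)$. Under it,
\begin{equation}\label{eq:marg}
\Pr[i\in S]=y_i\Pr[\,|S\setminus\{i\}|<L\,].
\end{equation}
If $i$'s policy has utility rate $y_ic_i$, she earns $c_i\Pr[i\in S]$ per round in expectation.
\end{lemma}

\begin{proof}
Let $\nu_i$ be the stationary law of $i$'s clock when she is never blocked. It gives mass $y_i$ to the positive values. Take $\prod_i\nu_i$ conditioned on $|S|\le L$, and fix all clocks but $i$'s. If $L$ of them are positive, hers is $0$ and stays $0$. Otherwise her clock has law $\nu_i$, her turn preserves this law, and her expected gain is her utility rate. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}(a)]
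Note that $N\ge n>L$, and hence $\beta_i\ge L/N$ for all $i$. Let $\gamma=\Eng_L(N)\in(0,1)$. The vector $\gamma\beta$ lies in the interior of $\{u\in[0,1]^n:u([n])\le L\}$, which is the convex hull of the indicators of sets of size at most $L$. So the convex function
\[
\vartheta\mapsto\ln\sum_{|S|\le L}e^{\vartheta(S)}-\gamma\ip\beta\vartheta
\]
is coercive and has a minimizer. For the weights $z_i=e^{\vartheta_i}$, the random set $S$ of Lemma~\ref{lem:scan} has $\Pr[i\in S]=\gamma\beta_i$, and so $\E|S|\le\gamma L$.

It suffices to show that $y_j=z_j/(1+z_j)\le\beta_j$ for all $j$. We can then use the policies of Lemma~\ref{lem:ideal}(a) and draw the initial clocks from the invariant distribution, so that agent $j$ earns $\gamma\vstar_j$ in every round. Write $a_\ell=\Pr[|S|=\ell]$ and $\psi_j(\ell)=\Pr[j\in S\mid|S|=\ell]$. By~\eqref{eq:marg},
\[
\gamma\beta_j/y_j=1-a_L(1-\psi_j(L)).
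\]
In view of~\eqref{eq:engset}, it is enough to prove that $a_L\le b_L$ and $\psi_j(L)\ge L/N$. Both follow from Newton's inequalities: for $m$ positive numbers with elementary symmetric polynomials $e_\ell$, the sequence $e_\ell/\binom m\ell$ is log-concave, and hence so is $e_\ell$.

First, $a_\ell/\binom n\ell$ is log-concave. So is $\binom n\ell/\binom N\ell$, because its successive ratios $(n-\ell)/(N-\ell)$ are nonincreasing. Thus $a_\ell/b_\ell$ is log-concave, and $\{\ell:a_\ell>b_\ell\}$ is an interval. If this interval contained $L$, the mean of $a$ would exceed the mean $\gamma L$ of $b$. Hence $a_L\le b_L$.

Second, let $i$ have the smallest weight, and fix $j\ne i$. Let $e_\ell$ refer to the other $n-2$ weights, with $e_{-1}=0$. For $1\le\ell\le L$,
\[
\frac{\psi_j(\ell)}{\psi_i(\ell)}=\frac{z_j(e_{\ell-1}+z_ie_{\ell-2})}{z_i(e_{\ell-1}+z_je_{\ell-2})}=\frac{1/z_i+e_{\ell-2}/e_{\ell-1}}{1/z_j+e_{\ell-2}/e_{\ell-1}}.
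\]
This ratio is at least $1$. It is nonincreasing in $\ell$, because $e_{\ell-2}/e_{\ell-1}$ is nondecreasing. Summing over $j$ shows that $\ell/\psi_i(\ell)$ is nonincreasing. Therefore
\[
\gamma\beta_i=\sum_\ell a_\ell\psi_i(\ell)\le\frac{\psi_i(L)}L\,\E|S|\le\gamma\psi_i(L),
\]
and so $\psi_j(L)\ge\psi_i(L)\ge\beta_i\ge L/N$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}(b)]
Give each agent the type $(1,k)$ with probability $p$ and $(0,1)$ otherwise, where $kp/(1-p)=\zeta=L/(n-L)$. Then $\vstar_i=L/n$. Take any coordinator; we may assume that it serves only valuable demands. Let $Q_t$ be the number it serves up to round $t$.

We compare it with the scanning coordinator for \emph{shorter} demands, in which every agent requests $k-1$ rounds with probability $p$ and all clocks start at $0$. Let $C_t$ be the number of requests that this system serves up to round $t$. Put $Q_t=C_t=0$ for $t\le0$.

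Take independent $\xi_{t,j}\sim\mathrm{Bernoulli}(p)$. For integers $u\le v+n$ define
\[
\Psi_t(u,v)=\min\Bigl\{u+\sum_{u<j\le v+n}\xi_{t,j},\ v+L\Bigr\},
\]
which is nondecreasing in both arguments. In the first system, $n-(Q_{t-1}-Q_{t-k})$ agents are idle at the start of round $t$. Generate their demands from the $\xi_{t,j}$ with $Q_{t-1}<j\le Q_{t-k}+n$. Then $Q_t\le\Psi_t(Q_{t-1},Q_{t-k})$.

In the second system, $n-(C_{t-1}-C_{t-k})$ clocks are $0$ at the start of round $t$. Generate these agents' requests from the $\xi_{t,j}$ with $C_{t-1}<j\le C_{t-k}+n$, and all other demands independently. If one of these agents is blocked, then $L$ clocks were set in rounds $t-k+1,\dots,t$, so $C_t\ge C_{t-k}+L$. Otherwise all their requests are served. In both cases $C_t\ge\Psi_t(C_{t-1},C_{t-k})$. By induction, $Q_t\le C_t$ for all $t$.

The clocks can reach the all-zero state from any state, so the invariant distribution of Lemma~\ref{lem:scan} is unique. Its weights are $z_i=(k-1)p/(1-p)<\zeta$. Since $\E|S|$ increases with the common weight, $\E|S|\le L\,\Eng_L(n)$. Hence $\E[C_T]/T\to\E|S|/(k-1)\le L\,\Eng_L(n)/(k-1)$. The agents' total utility is $kQ_T$, and their ideal utilities sum to $L$. The bound follows.
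\end{proof}

The last claim of Theorem~\ref{thm:value} follows by letting $N\to\infty$ in (a), and $n,k\to\infty$ in (b).

\subsection{Proof of Theorem~\ref{thm:fast}}

\begin{proof}
Let $\gamma=\Eng_L(N)$ and $\Lambda=(n+3)\ln T$. We may assume $T\ge64k^3\Lambda$, since otherwise the bound is vacuous. Put $H=\lceil(T/\Lambda)^{1/3}\rceil$ and $m=\lfloor T'/(H+k)\rfloor$; then $m\ge\Lambda$.

The plan has $m$ independent blocks. Each block runs the scanning coordinator of Theorem~\ref{thm:value}(a) for $H$ rounds from freshly drawn clocks, and then waits $k$ rounds. The clocks can be drawn in polynomial time, using the standard recursion for elementary symmetric polynomials. Agent $i$'s score in a block lies in $[0,kH]$ and has mean $\gamma\beta_iH$. Set
\[
x_i=\gamma\beta_imH-2kH\sqrt{m\Lambda},\qquad\eta=\frac{\sqrt{\Lambda/m}}{kH},\qquad Z=\sum_ie^{\eta(x_i-X_i)}.
\]
Then $x_i\ge\gamma\beta_iT-O(kT^{2/3}\Lambda^{1/3})$. Hoeffding's lemma gives $\E[Z]\le ne^{-2\Lambda+\Lambda/8}\le T^{-n-2}$. Draw all the coordinator's coins after the declarations. By Markov's inequality, the resulting deterministic coordinator satisfies~\eqref{eq:plan} with probability at least $1-1/T$.

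Given the coins and a partial record $\rho$, the $i$th term of $Z(\rho)$ is $e^{\eta x_i}$ times a product of $m$ expectations, one for each block. Each is the mean of a variable in $[1/e,1]$, which we can sample in polynomial time by simulating the block. By Hoeffding's inequality, polynomially many fresh samples give estimates $\widehat Z(\rho,\theta)$ such that, with probability at least $1-1/T$, all estimates used in the run are within a factor $e^{\pm1/(4nT)}$ of the truth. We charge agent $j$ the price
\[
\ln\frac{\widehat Z(\rho,\theta)}{\E_{\theta'\sim\F_j}[\widehat Z(\rho,\theta')]}.
\]

Its exponential has mean exactly $1$ under $\F_j$. So some type has price at most $0$, and a truthful agent is still expelled with probability at most $1/T$. When the estimates are accurate, the errors in the at most $nT$ prices sum to at most $1/2$. If~\eqref{eq:plan} also holds, the final record has $Z\le e^{1/2}/T<1$. The proof of Lemma~\ref{lem:price}, with failure probability $3/T$ in place of $1/T$, now gives $\E[U_i]\ge c_i(x_i-nk-3)$, as required.
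\end{proof}

\end{document}
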